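\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\dat}{\mathfrak d}
\newcommand{\Xtr}{X_{\rm tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\nnn}{|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Stochastic maximal regularity by freezing the symbol}
\author{Claude}
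\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted $L^p(L^q)$ theorem of Portal and Veraar for semilinear stochastic parabolic systems of order $2m$, with coefficients that are progressively measurable in time and VMO in space. All of its space-time regularity estimates are included. A fine Littlewood--Paley decomposition turns the system, up to small errors, into a family of stochastic differential equations in $\CC^N$. These are estimated by an energy inequality and a maximal function. No maximal regularity theorem, deterministic or stochastic, is used as an input. The same argument covers their theorems with gradient noise, and extends them to $p\neq q$ and VMO leading coefficients.
\end{abstract}

\keywords{stochastic parabolic systems, maximal regularity, VMO coefficients, Littlewood--Paley theory, commutators}
\subjclass[2020]{Primary: 60H15, Secondary: 35B65, 42B25, 42B37}

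\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In $L^q(\R^d;\CC^N)$ we study the system
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
dU+A(t)U\,dt&=F(t,U)\,dt+\sum_{n\ge1}\big(B_n(t)U+G_n(t,U)\big)\,dW_n,\\
U(0)&=u_0.
\end{aligned}\right.
\end{equation}
Here $A$ is an elliptic operator of order $2m$ in non-divergence form, the $B_n$ have order $m$, the maps $F$ and $G$ are Lipschitz, and the $W_n$ are independent Brownian motions. The coefficients are random and have no regularity in time (see Section~\ref{sec:systems} for the assumptions).

For $B=0$ and coefficients that are VMO in space, Portal and Veraar \cite[Theorem 4.5]{PV} proved that \eqref{eq:main} is well posed in $L^p(\Omega\times(0,T),t^\alpha;H^{2m,q})$, with optimal space-time regularity. This is the leading result of their paper. Its companions \cite[Theorems 5.3 and 5.4]{PV} allow $B\ne0$ when $m=1$. Our purpose is to give one direct proof of all three.

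\subsection{The deterministic theory}
Chiarenza, Frasca and Longo \cite{CFL} treated VMO coefficients by means of the commutator theorem of Coifman, Rochberg and Weiss \cite{CRW}. Parabolic versions of this method require coefficients that are VMO in time as well \cite{BC}, or independent of time \cite{HHH}. Krylov \cite{Kry07} reached measurable dependence on time by a different method, based on mean oscillation estimates for solutions. Dong and Kim extended it to higher order systems \cite{DK11}. Using weighted sharp function theorems and extrapolation, they then obtained weighted mixed norm estimates \cite{DK18}. This is the first of the two large inputs to \cite{PV}.

\subsection{Second order SPDEs}
The $L^p$-theory of second order SPDEs is due to Krylov \cite{Kry99}; for systems see \cite{KL}. Gradient noise is usually removed by a random translation, after which dependence on $x$ is restored by localization. The localization uses Fubini's theorem, and this is why $p=q$ in \cite[Theorem 5.4]{PV}. Agresti and Veraar \cite{AV24} obtained $p\neq q$ by a perturbation argument. Their result holds on the torus, and on $\R^d$ for coefficients that become constant at infinity.

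\subsection{The functional calculus approach}
The second large input to \cite{PV} is the theorem of van Neerven, Veraar and Weis \cite{NVW12}, in the weighted form of \cite{AV20}. It derives stochastic maximal regularity on $L^q$ from a bounded $H^\infty$-calculus. In \cite{PV} the two inputs are joined by splitting the solution into a stochastic and a deterministic part. The nonlinearities are then added on short time intervals, which are glued with a trace theorem. For later developments see \cite{AV22,LV,LNVW,New} and the survey \cite{AV25}.

\subsection{The new proof}
Cut each dyadic frequency annulus into finitely many pieces of relative size $\varepsilon$. Let $P_j$ be the corresponding multipliers and $\xi_j$ the centres of the pieces. If $a$ and $i\sigma_n$ are the symbols of $A$ and $B_n$, then $y_j=P_jU$ satisfies
\begin{equation}\label{eq:ode}
dy_j+a(t,x,\xi_j)y_j\,dt=f_j\,dt+\sum_n\big(i\sigma_n(t,x,\xi_j)y_j+g_{jn}\big)\,dW_n.
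\end{equation}
This is an ordinary stochastic differential equation in $\CC^N$, in which $x$ is only a parameter. The proof rests on two observations.
\begin{itemize}
\item The energy inequality for \eqref{eq:ode} needs no regularity of the coefficients. Together with a maximal inequality in time, it gives the weighted $L^p(L^q(\ell^2))$ estimate, with a constant independent of $\varepsilon$ (Proposition~\ref{prop:diag}).
\item The errors contained in $f_j$ and $g_j$ are small (Lemma~\ref{lem:freeze}). Replacing $D$ by $\xi_j$ costs $O(\varepsilon)$. Moving the coefficients past $P_j$ costs their mean oscillation.
\end{itemize}
These two statements replace both large inputs, as well as the random translation and the localization in space. The nonlinearities are handled within the method of continuity, so no gluing is needed. We quote only the Fefferman--Stein, Littlewood--Paley and commutator inequalities, the Burkholder inequality in $L^q$, and standard facts on Sobolev spaces. All are stated in Section~\ref{sec:prelim}, and none concerns equations with variable coefficients.

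The result is Theorem~\ref{thm:main}. It allows gradient noise together with $p\ne q$ and VMO leading coefficients. These are the two extensions asked for in \cite[Remark 5.9]{PV}. The well-posedness in the abstract semilinear theorem \cite[Theorem 3.15]{PV} also follows (Remark~\ref{rem:abstract}). The tent space estimates of \cite[Section 6]{PV} concern a different problem and are not treated here.

\subsection{Related methods}
Several ingredients are borrowed. The duality argument in Lemma~\ref{lem:conv} is essentially that of \cite[Section 3]{NVW12}, and diagonal operators with constant coefficients are analysed in \cite{LNVW}. Subtracting an auxiliary stochastic convolution is the device of \cite{Kry09,KL} and \cite[Theorem 3.9]{PV}. The use of commutators comes from \cite{CFL}. Time regularity is recovered afterwards from a reference equation, as in \cite[Proposition 3.8]{AV22}. The method of continuity follows \cite{Kry99} and \cite[Proposition 3.10]{PV}.

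Estimating an equation one frequency block at a time is a standard technique \cite{BCD}; see \cite{CR,Sch} for recent uses in H\"older spaces. Finer decompositions are familiar from phase space analysis \cite{Por}. What we believe to be new is the reduction of the present problem to \eqref{eq:ode}, with $\xi$ frozen and $x$ left free.

\subsubsection*{Notation}
The symbol $|\cdot|$ denotes any Euclidean, Hilbert--Schmidt or $\ell^2$ norm. We put $D=-i\nabla$ and $[b,P]h=bPh-P(bh)$. Inequalities up to a constant are written with $\lesssim$, and a subscript records a dependence that matters.

\section{Preliminaries}\label{sec:prelim}

\subsection{Processes and norms}
Throughout, $I=(0,T)$ with $T<\infty$, $w_\alpha(t)=|t|^\alpha$, and
\begin{equation}\label{eq:exp}
p\in(2,\infty),\quad q\in[2,\infty),\quad \alpha\in[0,\tfrac p2-1),\qquad\text{or}\qquad p=q=2,\quad\alpha=0.
\end{equation}
Thus $L^p(I,w_\alpha)\hookrightarrow L^2(I)$, and $w_\alpha\in A_{p/2}$ if $p>2$. We set $\delta=1-\frac{1+\alpha}p$.

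The $W_n$ are independent Brownian motions for a filtration $(\F_t)$ on $\Omega$, and $g\,dW$ means $\sum_ng_n\,dW_n$. A function of $(t,\omega,x)$ is \emph{progressive} if it is measurable for the product of the progressive and Borel $\sigma$-algebras. We write $Z_t(X)$ for the space of progressive processes in $L^p(\Omega\times(0,t),w_\alpha;X)$. For a countable family $(y_j)$ of functions of $(t,\omega,x)$ put
\[
\nnn y_j\nnn=\Big\|\Big(\sum_j|y_j|^2\Big)^{1/2}\Big\|_{L^p(\Omega\times\R,w_\alpha;L^q(\R^d))},
\]
where functions given on a time interval are extended by zero. Here, and in $\|h_j\|_{L^q(\ell^2)}$, the index $j$ is a dummy variable.

\subsection{Harmonic analysis}
Let $M$ be the Hardy--Littlewood maximal operator. If $\rho\geq0$ is radial and radially non-increasing, then $\rho*|h|\le\|\rho\|_1Mh$. We use three classical theorems.
\begin{enumerate}[\rm(H1)]
\item $\|Mh_j\|_{L^q(\ell^2)}\lesssim_{d,q}\|h_j\|_{L^q(\ell^2)}$ \cite{FS}.
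\item If $1<r<\infty$, $1<s\le\infty$ and $v\in A_r(\R)$, then the maximal operator $M_t$ in the time variable is bounded on $L^r(\R,v;L^s(\R^d))$. For $s=\infty$ this is Muckenhoupt's theorem. For $s<\infty$ it is the $\ell^s$-valued inequality of \cite{AJ}, after approximation by functions that are simple in $x$.
\item If $|\partial^\beta\varphi(\xi)|\le|\xi|^{-|\beta|}$ for $|\beta|\le d+2$, and $b\in L^\infty(\R^d)$, then on $L^q(\R^d)$ one has $\|\varphi(D)\|\lesssim_{d,q}1$ and $\|[b,\varphi(D)]\|\lesssim_{d,q}\|b\|_{\rm BMO}$. These are Mikhlin's theorem and the commutator theorem \cite{CRW}, \cite[Section 3.5]{Gra}.
\end{enumerate}

Let $\chi\in C_c^\infty(\R^d\setminus\{0\})$ and $\chi_k=\chi(2^{-k}D)$. Apply (H3) to the finite sums $\sum_k\pm\chi_k$ and average over the signs. Khintchine's inequality gives
\begin{equation}\label{eq:square}
\|\chi_kh\|_{L^q(\ell^2)}\lesssim_\chi\|h\|_q,\qquad
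\|[b,\chi_k]h\|_{L^q(\ell^2)}\lesssim_\chi\|b\|_{\rm BMO}\|h\|_q.
\end{equation}
As usual, the first estimate extends to Hilbert space valued $h$. The kernel of $[b,\chi_k]$ is $(b(x)-b(y))2^{kd}\check\chi(2^k(x-y))$. Hence Young's inequality gives, also for Hilbert space valued $b$,
\begin{equation}\label{eq:lip}
\sum_{k\ge k_0}\|[b,\chi_k]h\|_q\lesssim_\chi2^{-k_0}\operatorname{Lip}(b)\|h\|_q.
\end{equation}

Let $\osc_{r,x}(b)$ be the mean of $|b-c|$ over the ball $B(x,r)$, where $c$ is the mean of $b$ over that ball.

\begin{lemma}\label{lem:comm}
If $|b|\le K$ and $\osc_{r,x}(b)\le\gamma$ for all $x$ and all $r\le R$, then
\[
\big\|([b,\chi_k]h)_{k\ge k_0}\big\|_{L^q(\ell^2)}\lesssim_\chi(\gamma+KR^{-1}2^{-k_0})\|h\|_q.
\]
\end{lemma}

\begin{proof}
Let $b_0(x)$ be the mean of $b$ over $B(x,R/2)$. Then $\operatorname{Lip}(b_0)\lesssim K/R$. By \eqref{eq:square} and \eqref{eq:lip}, it suffices to show that $\|b-b_0\|_{\rm BMO}\lesssim\gamma$.

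If $c$ is the mean of $b$ over $B(z,R)$, then $|b_0-c|\le2^d\gamma$ on $B(z,R/2)$. Hence $\osc_{r,z}(b-b_0)\lesssim\gamma$ for $r\le R/2$. It also follows that $|b-b_0|$ has mean at most $2^{d+1}\gamma$ over every ball of radius $R/2$. By covering, its mean over every larger ball is $\lesssim\gamma$.
\end{proof}

\subsection{Function spaces}\label{ss:spaces}
For $\theta\in[0,1]$ let
\[
X_\theta=H^{2m\theta,q}(\R^d;\CC^N),\quad Y=H^{m,q}(\R^d;\ell^2(\CC^N)),\quad \Xtr=B^{2m\delta}_{q,p}(\R^d;\CC^N).
\]
For every $\kappa>0$ we have the interpolation inequality
\begin{equation}\label{eq:interp}
\|u\|_{H^{2m-1,q}}\le\kappa\|u\|_{X_1}+C_\kappa\|u\|_{X_0}.
\end{equation}
Since $\Xtr=(X_0,X_1)_{\delta,p}$, the function $\Phi(t)=e^{-|t|(1-\Delta)^m}u_0$ satisfies \cite[1.14.5]{Tri}
\begin{equation}\label{eq:ext}
\|\Phi\|_{L^p(\R,w_\alpha;X_1)}+\|\Phi'\|_{L^p(\R,w_\alpha;X_0)}\lesssim\|u_0\|_{\Xtr}.
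\end{equation}

Fix $\psi\in C_c^\infty(\{\frac12<|\xi|<2\})$ with $\sum_{k\in\mathbb Z}\psi(2^{-k}\xi)=1$ for $\xi\ne0$. Given $\varepsilon\in(0,\frac14]$, use a smooth partition of unity to write $\psi$ as a finite sum $\sum_l\psi_l$, where $\psi_l$ is supported in $B(\eta_l,\varepsilon)$ and $\frac12\le|\eta_l|\le2$. For $j=(k,l)$ with $k\ge1$ put
\[
P_j=\psi_l(2^{-k}D),\qquad\xi_j=2^k\eta_l,\qquad\lambda_j=2^{2mk}.
\]
Add an index $j=0$, with $P_0=1-\sum_{k\geq1}\psi(2^{-k}D)$ and $\lambda_0=1$. The Littlewood--Paley inequalities for Bessel potential spaces, applied for each $l$, give
\begin{equation}\label{eq:LP}
\|\lambda_j^\theta P_ju\|_{L^q(\ell^2)}\lesssim_\varepsilon\|u\|_{X_\theta},\qquad
\Big\|\sum_ju_j\Big\|_{X_\theta}\lesssim_\varepsilon\|\lambda_j^\theta u_j\|_{L^q(\ell^2)}.
\end{equation}
In the second estimate, $\widehat{u_j}$ is supported in the support of the symbol of $P_j$. The first also holds for $u\in Y$, with $\theta=\frac12$.

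The norm of $u$ in $H^{\theta,p}(\R,w_\alpha;X)$ is that of $(1-\partial_t^2)^{\theta/2}u$ in $L^p(\R,w_\alpha;X)$. On $I$ this space is defined by restriction. For $\frac{1+\alpha}p<\theta<1$, the Sobolev embedding \cite[Proposition 7.4]{MV12} and the trace embedding \cite[Theorem 1.1]{MV14}, \cite[Theorem 1.2]{ALV} state that
\begin{equation}\label{eq:emb}
H^{\theta,p}(I,w_\alpha;X_{1-\theta})\cap L^p(I,w_\alpha;X_1)\hookrightarrow C^{\theta-\frac{1+\alpha}p}(\overline I;X_{1-\theta})\cap C(\overline I;\Xtr).
\end{equation}
Away from $t=0$ the weight plays no role. So for $\frac1p<\theta<1$ and $t_0\in(0,T]$, the space on the left embeds into
\begin{equation}\label{eq:emb2}
C^{\theta-\frac1p}([t_0,T];X_{1-\theta})\cap C\big([t_0,T];B^{2m(1-\frac1p)}_{q,p}\big).
\end{equation}
As in \cite{PV}, these embeddings convert the $H^{\theta,p}$ estimate into continuity estimates. We use them for nothing else.

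\subsection{Stochastic integration}
For progressive, Hilbert space valued $g=(g_n)$, the Burkholder inequality in $L^q$ \cite{NVW07} and Minkowski's inequality give
\begin{equation}\label{eq:BDG}
\E\Big\|\int_Ig\,dW\Big\|_q^p\lesssim_{p,q}\E\Big\|\Big(\int_I|g|^2\,ds\Big)^{1/2}\Big\|_q^p\le\E\Big(\int_I\|g\|_q^2\,ds\Big)^{p/2}.
\end{equation}
For deterministic $k\in L^2(\R)$ and almost every $t\in\R$, put $k\diamond g(t)=\int_Ik(t-s)g(s)\,dW(s)$.

\begin{lemma}\label{lem:conv}
Let $\rho\geq0$ be even on $\R$ and non-increasing on $(0,\infty)$. Let $\lambda_j>0$ be arbitrary, and suppose that $|k_j(t)|\le\rho(\lambda_jt)$. If the $f_j$ are measurable and the $g_j$ are progressive, then, with $C=C(p,q,\alpha)$,
\begin{align}
\nnn(\lambda_j|k_j|*|f_j|^2)^{1/2}\nnn&\le C\|\rho\|_1^{1/2}\nnn f_j\nnn,\label{eq:c1}\\
\nnn\lambda_jk_j*f_j\nnn&\le C\|\rho\|_1\nnn f_j\nnn,\label{eq:c2}\\
\nnn\lambda_j^{1/2}k_j\diamond g_j\nnn&\le C\|\rho\|_2\nnn g_j\nnn.\label{eq:c3}
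\end{align}
All convolutions are in time.
\end{lemma}

\begin{proof}
If $p=q=2$, then \eqref{eq:c1} is Fubini's theorem. Otherwise put $r=(p/2)'$ and $s=(q/2)'$. For fixed $\omega$ and $h\ge0$,
\[
\iint h\sum_j\lambda_j|k_j|*|f_j|^2\,dx\,dt\le\|\rho\|_1\iint(M_th)\sum_j|f_j|^2\,dx\,dt.
\]
Take the supremum over the unit ball of $L^r(\R,w_\alpha^{1-r};L^s)$. The left side becomes the norm in $L^{p/2}(\R,w_\alpha;L^{q/2})$. Since $w_\alpha^{1-r}\in A_r$, H\"older's inequality and (H2) give \eqref{eq:c1} pathwise.

Estimate \eqref{eq:c2} follows because $|\lambda_jk_j*f_j|^2\le\|\rho\|_1\lambda_j|k_j|*|f_j|^2$. For \eqref{eq:c3}, apply \eqref{eq:BDG} for each $t$, and then \eqref{eq:c1} with $k_j^2$ and $\rho^2$.
\end{proof}

\section{Maximal regularity for diagonal and semilinear equations}

\subsection{The diagonal case}
In this subsection $(\lambda_j)$ is any countable family of positive numbers.

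\begin{assumption}\label{ass:diag}
The functions $a_j,\sigma_{jn}:I\times\Omega\times\R^d\to\CC^{N\times N}$ are progressive, and the $\sigma_{jn}$ are Hermitian. There are $K_0,\mu_0>0$ such that, for all $j$ and all $z\in\CC^N$,
\[
|a_j|+\sum_n|\sigma_{jn}|^2\le K_0\lambda_j,\qquad\Re(a_jz,z)-\frac12\sum_n|\sigma_{jn}z|^2\ge\mu_0\lambda_j|z|^2.
\]
\end{assumption}

\begin{proposition}\label{prop:diag}
Let Assumption~\ref{ass:diag} hold, and let $f_j,g_j$ be progressive. If the $y_j$ are continuous adapted $L^q(\R^d;\CC^N)$-valued processes on $\overline I$ with
\begin{equation}\label{eq:diag}
dy_j+a_jy_j\,dt=f_j\,dt+(i\sigma_jy_j+g_j)\,dW,\qquad y_j(0)=0,
\end{equation}
then
\[
\nnn\lambda_jy_j\nnn\le C_1\big(\nnn f_j\nnn+\nnn\lambda_j^{1/2}g_j\nnn\big),\qquad C_1=C_1(p,q,\alpha,K_0,\mu_0).
\]
\end{proposition}

\begin{proof}
We may assume that the right side is finite.

\emph{Step 1: Removing $g_j$.}
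Let $k_j(t)=e^{-\Lambda\lambda_jt}\one_{t>0}$. For progressive $v_j$ on $I$, \eqref{eq:c3} with $\rho(t)=e^{-\Lambda|t|}$ gives
\[
\nnn\lambda_jk_j\diamond(i\sigma_jv_j+g_j)\nnn\le C\Lambda^{-1/2}\big(K_0^{1/2}\nnn\lambda_jv_j\nnn+\nnn\lambda_j^{1/2}g_j\nnn\big).
\]
Take $\Lambda=4C^2K_0$. By the contraction principle, the equations $v_j=k_j\diamond(i\sigma_jv_j+g_j)$ on $I$ have a solution with $\nnn\lambda_jv_j\nnn\lesssim\nnn\lambda_j^{1/2}g_j\nnn$. Its continuous version solves \eqref{eq:diag} with $\Lambda\lambda_j$ in place of $a_j$ and with $f_j=0$. Thus $z_j=y_j-v_j$ satisfies $z_j(0)=0$ and
\[
dz_j+a_jz_j\,dt=h_j\,dt+i\sigma_jz_j\,dW,\qquad h_j=f_j+(\Lambda\lambda_j-a_j)v_j.
\]
Since $\nnn h_j\nnn\lesssim\nnn f_j\nnn+\nnn\lambda_j^{1/2}g_j\nnn$, it remains to show that $\nnn\lambda_jz_j\nnn\lesssim\nnn h_j\nnn$.

\emph{Step 2: The energy inequality.}
Apply It\^o's formula to $\|z_j\|^2_{L^2(Q)}$ for each rational cube $Q$. The martingale term vanishes, because $\Re(i\sigma_{jn}z_j,z_j)=0$. As $Q$ is arbitrary, for almost every $(t,\omega,x)$ we obtain
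\[
|z_j(t)|^2=\int_0^t\Big(-2\Re(a_jz_j,z_j)+\sum_n|\sigma_{jn}z_j|^2+2\Re(h_j,z_j)\Big)\,ds.
\]
The integrand is at most $-\mu_0\lambda_j|z_j|^2+(\mu_0\lambda_j)^{-1}|h_j|^2$. Integrating this differential inequality for fixed $(\omega,x)$ gives
\[
\lambda_j^2|z_j(t)|^2\le\mu_0^{-1}\int_0^t\lambda_je^{-\mu_0\lambda_j(t-s)}|h_j(s)|^2\,ds.
\]
Now apply \eqref{eq:c1}.
\end{proof}

\subsection{Space-time regularity}
By \emph{data} we mean a triple
\[
\dat=(u_0,f,g)\in L^p(\Omega,\F_0;\Xtr)\times Z_T(X_0)\times Z_T(Y),
\]
and $\|\dat\|$ is the sum of the three norms. A \emph{solution} of an equation is always a strong solution in $Z_T(X_1)$. That is, it has a version for which the integrated equation holds in $X_0$, almost surely for all $t\in\overline I$.

\begin{proposition}\label{prop:reg}
If $U$ is a solution of $dU=f\,dt+g\,dW$, $U(0)=u_0$, then for $\theta\in[0,\frac12)$,
\[
\|U\|_{L^p(\Omega;H^{\theta,p}(I,w_\alpha;X_{1-\theta}))}+\|U\|_{L^p(\Omega;C(\overline I;\Xtr))}\lesssim_\theta S:=\|U\|_{Z_T(X_1)}+\|\dat\|.
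\]
\end{proposition}

\begin{proof}
We may assume that $\theta>0$. Take $P_j,\lambda_j$ and $\Phi$ from Subsection~\ref{ss:spaces}, with $\varepsilon=\frac14$.

\emph{Step 1: Extension to the line.}
Let $e(t)=e^{-t}\one_{t>0}$ and $e_j(t)=e(\lambda_jt)$. Put
\[
f_j=\one_{(-\infty,0)}P_j(\Phi'+\lambda_j\Phi)+\one_IP_j(f+\lambda_jU),\qquad g_j=P_jg,
\]
and $y_j=e_j*f_j+e_j\diamond g_j$. Then $y_j(0)=P_ju_0$. On $I$, both $y_j$ and $P_jU$ solve $dy+\lambda_jy\,dt=f_j\,dt+g_j\,dW$, so they agree there. By \eqref{eq:ext} and \eqref{eq:LP}, $\nnn f_j\nnn+\nnn\lambda_j^{1/2}g_j\nnn\lesssim S$.

\emph{Step 2: The fractional derivative.}
Let $\cJ=(1-\partial_t^2)^{\theta/2}$. The formula $z^{\theta/2}=c_\theta\int_0^\infty(1-e^{-rz})r^{-1-\theta/2}\,dr$ gives
\[
\cJ e_j(t)=e_j(t)+\int_\R\big(e_j(t)-e_j(t-h)\big)\nu(h)\,dh,
\]
where $\nu(h)=c_\theta\int_0^\infty(4\pi r)^{-1/2}e^{-r-h^2/(4r)}r^{-1-\theta/2}\,dr\lesssim|h|^{-1-\theta}$. Moreover,
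\[
e(t)+\int_\R\frac{|e(t)-e(t-h)|}{|h|^{1+\theta}}\,dh\lesssim\rho(t):=\min\{|t|^{-\theta},|t|^{-1-\theta}\}.
\]
Indeed, for $|h|<|t|/2$ the numerator is at most $|h|e^{-|t|/2}$. For $|h|\ge|t|/2$, estimate its two terms separately and use $\|e\|_\infty=\|e\|_1=1$. Since $\lambda_j\ge1$, scaling yields $|\cJ e_j(t)|\lesssim\lambda_j^\theta\rho(\lambda_jt)$. Note that $\rho\in L^1\cap L^2$, because $0<\theta<\frac12$.

We have $\cJ y_j=(\cJ e_j)*f_j+(\cJ e_j)\diamond g_j$. To see this, convolve the right side with the integrable kernel of $\cJ^{-1}$ and use the ordinary and stochastic Fubini theorems. Hence \eqref{eq:c2} and \eqref{eq:c3} give $\nnn\lambda_j^{1-\theta}\cJ y_j\nnn\lesssim S$. By \eqref{eq:LP}, the series $\sum_jy_j$ converges in $L^p(\Omega;H^{\theta,p}(\R,w_\alpha;X_{1-\theta}))$ and has norm $\lesssim S$. Its sum extends $U$.

\emph{Step 3: Continuity.}
If $p>2$, use \eqref{eq:emb} with any $\theta\in(\frac{1+\alpha}p,\frac12)$. If $p=q=2$, then $\Xtr=X_{1/2}$. Write $e_j\diamond g_j=m_j-\lambda_je_j*m_j$ on $I$, where $m_j(t)=\int_0^tg_j\,dW$ for $t\in I$ and $m_j=0$ elsewhere. The Cauchy--Schwarz and Doob inequalities give
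\[
\sum_j\lambda_j\E\sup_{t\in I}\|y_j(t)\|_2^2\lesssim\nnn f_j\nnn^2+\nnn\lambda_j^{1/2}g_j\nnn^2\lesssim S^2.
\]
So $\sum_jy_j$ converges in $L^2(\Omega;C(\overline I;X_{1/2}))$, with the required bound.
\end{proof}

\subsection{Semilinear equations}
For $i=0,1$ let $(F_i,G_i):I\times\Omega\times X_1\to X_0\times Y$ be progressive. Assume that these maps vanish at $0\in X_1$ and are Lipschitz on $X_1$, uniformly in $(t,\omega)$. For $\tau\in[0,1]$ put $(F_\tau,G_\tau)=(1-\tau)(F_0,G_0)+\tau(F_1,G_1)$, and consider
\begin{equation}\label{eq:tau}
dU=(F_\tau(U)+f)\,dt+(G_\tau(U)+g)\,dW,\qquad U(0)=u_0.
\end{equation}

\begin{proposition}[Method of continuity]\label{prop:cont}
Assume the following.
\begin{enumerate}[\rm(i)]
\item For $\tau=0$, equation \eqref{eq:tau} has a solution for a dense set of data.
\item Uniformly in $\tau\in[0,1]$ and $t\in(0,T]$, any two solutions $U,\widetilde U$ with data $\dat,\widetilde\dat$ satisfy
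\[
\|U-\widetilde U\|_{Z_t(X_1)}\lesssim\|\dat-\widetilde\dat\|+\|U-\widetilde U\|_{Z_t(X_0)}.
\]
\end{enumerate}
Then \eqref{eq:tau} has a unique solution for all $\tau$ and all data, and
\begin{equation}\label{eq:stab}
\|U-\widetilde U\|_{Z_T(X_1)}\lesssim\|\dat-\widetilde\dat\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi(t)=\E\|U(t)-\widetilde U(t)\|_{X_0}^p$. The equation, \eqref{eq:BDG} and (ii) give
\[
\phi(t)\lesssim\|\dat-\widetilde\dat\|^p+\|U-\widetilde U\|_{Z_t(X_1)}^p\lesssim\|\dat-\widetilde\dat\|^p+\int_0^t\phi(s)s^\alpha\,ds.
\]
Gronwall's lemma and (ii) now yield \eqref{eq:stab}, uniformly in $\tau$. This proves uniqueness. It also lets us pass to the limit in the integrated equation, so that (i) extends to all data.

Suppose that \eqref{eq:tau} is solvable at $\tau_0$ for all data, with solution map $\Gamma$. Then $U$ is a solution at $\tau$ exactly when
\[
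U=\Gamma\big(u_0,\ f+(\tau-\tau_0)(F_1-F_0)(U),\ g+(\tau-\tau_0)(G_1-G_0)(U)\big).
\]
By \eqref{eq:stab}, the right side is a contraction on $Z_T(X_1)$ for $|\tau-\tau_0|\le c$, where $c>0$ does not depend on $\tau_0$. Finitely many steps cover $[0,1]$.
\end{proof}

\begin{remark}\label{rem:abstract}
This proof uses only that $X_1,\Xtr\hookrightarrow X_0$ and that $\|\int_0^tg\,dW\|_{L^p(\Omega;X_0)}\lesssim\|g\|_{Z_t(Y)}$. It therefore applies in the abstract setting of \cite[Theorem 3.15]{PV}. There the linear problem for $(A,B)$ is assumed to have maximal regularity with constants $K_{\rm det},K_{\rm st}$; as in \cite{PV}, this is understood to include the subintervals $(0,t)$. The top order Lipschitz constants of $F$ and $G$ satisfy $K_{\rm det}L_F+K_{\rm st}L_G<1$.

Take $(F_0,G_0)=(-A,B)$ and $(F_1,G_1)=(-A+F-F(0),B+G-G(0))$. After an extension of the initial value is subtracted, (i) is the hypothesis. Condition (ii) follows from the linear estimate by moving $(K_{\rm det}L_F+K_{\rm st}L_G)\|U-\widetilde U\|_{Z_t(X_1)}$ to the left. This gives well-posedness on all of $I$. The solution then has the regularity of the linear problem with data $(u_0,F(U),G(U))$.
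\end{remark}

\section{Parabolic systems of order $2m$}\label{sec:systems}

We now consider \eqref{eq:main} with
\[
A=\sum_{|\beta|=2m}a_\beta(t,\omega,x)D^\beta,\qquad B_n=i\sum_{|\beta|=m}\sigma_{\beta n}(t,\omega,x)D^\beta.
\]
Lower order terms can be placed in $F$ and $G$. We write $a(\xi)=\sum_\beta a_\beta\xi^\beta$ and $\sigma_n(\xi)=\sum_\beta\sigma_{\beta n}\xi^\beta$, suppressing $(t,\omega,x)$. All bounds below are uniform in the suppressed variables.

\begin{assumption}\label{ass:AB}
Let $K,R,\gamma>0$ and $\mu\in(0,1)$.
\begin{enumerate}[\rm(1)]
\item The $a_\beta$ and $\sigma_{\beta n}$ are progressive with values in $\CC^{N\times N}$, and the $\sigma_{\beta n}$ are Hermitian.
\item We have $|a_\beta|\le K$, $\|(\sigma_{\beta n})_n\|_{W^{m,\infty}(\R^d;\ell^2)}\le K$, and
\[
\Re(a(\xi)z,z)-\frac12\sum_n|\sigma_n(\xi)z|^2\ge\mu|\xi|^{2m}|z|^2,\qquad\xi\in\R^d,\ z\in\CC^N.
\]
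\item For $r\le R$ and $x\in\R^d$ we have $\osc_{r,x}(a_\beta(t,\omega,\cdot))\le\gamma$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:FG}
The map $(F,G):I\times\Omega\times X_1\to X_0\times Y$ is progressive, $F(0)\in Z_T(X_0)$ and $G(0)\in Z_T(Y)$. For $u,v\in X_1$,
\[
\max\big\{\|F(u)-F(v)\|_{X_0},\|G(u)-G(v)\|_Y\big\}\le L\|u-v\|_{X_1}+\widetilde L\|u-v\|_{H^{2m-1,q}}.
\]
\end{assumption}

We call a constant \emph{structural} if it depends only on $p,q,\alpha,m,N,d,K,\mu$.

\begin{theorem}\label{thm:main}
Let $p,q,\alpha$ satisfy \eqref{eq:exp}. There is a structural constant $\varrho>0$ with the following property. If Assumptions~\ref{ass:AB} and~\ref{ass:FG} hold with $\gamma,L\le\varrho$, then for every $u_0\in L^p(\Omega,\F_0;B^{2m\delta}_{q,p})$ the system \eqref{eq:main} has a unique strong solution $U\in Z_T(H^{2m,q})$. With $\mathcal K=\|(u_0,F(0),G(0))\|$ and $t_0\in(0,T]$,
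\begin{align*}
\|U\|_{L^p(\Omega;C(\overline I;B^{2m\delta}_{q,p}))}&\le C\mathcal K,\\
\|U\|_{L^p(\Omega;C([t_0,T];B^{2m(1-1/p)}_{q,p}))}&\le C_{t_0}\mathcal K,\\
\|U\|_{L^p(\Omega;H^{\theta,p}(I,w_\alpha;H^{2m(1-\theta),q}))}&\le C_\theta\mathcal K,&&\theta\in[0,\tfrac12),\\
\|U\|_{L^p(\Omega;C^{\theta-(1+\alpha)/p}(\overline I;H^{2m(1-\theta),q}))}&\le C_\theta\mathcal K,&&\theta\in(\tfrac{1+\alpha}p,\tfrac12),\\
\|U\|_{L^p(\Omega;C^{\theta-1/p}([t_0,T];H^{2m(1-\theta),q}))}&\le C_{t_0,\theta}\mathcal K,&&\theta\in(\tfrac1p,\tfrac12).
\end{align*}
Apart from their subscripts, the constants depend only on the structural parameters and on $T,R,\widetilde L$. The difference of the solutions with initial values $u_0,\widetilde u_0$ satisfies the same estimates with $\mathcal K=\|u_0-\widetilde u_0\|_{L^p(\Omega;B^{2m\delta}_{q,p})}$.
\end{theorem}

\begin{remark}\label{rem:contains}
The case $\sigma=0$ gives \cite[Theorem 4.5]{PV}, once equal monomials in $A$ are collected. The case $m=1$ with real diagonal $\sigma_{\beta n}$ gives \cite[Theorems 5.3 and 5.4]{PV}. Indeed, $\varrho$ is independent of $R$, so uniformly continuous coefficients satisfy $\gamma\le\varrho$ for small $R$. Smallness of $L$ is implicit in those two theorems, whose proofs invoke \cite[Theorem 3.15]{PV}.
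\end{remark}

To prove the theorem we first estimate the errors in \eqref{eq:ode}. Take the decomposition of Subsection~\ref{ss:spaces}, with $\varepsilon$ still to be chosen. For $j\ne0$ put
\[
\cR_ju=a(\xi_j)P_ju-P_jAu,\qquad\cS_ju=\big(P_jB_nu-i\sigma_n(\xi_j)P_ju\big)_{n\ge1}.
\]
In the next lemma and proposition, families are indexed by $J=\{(k,l):k\ge k_0\}$, where $k_0\ge1$.

\begin{lemma}[Freezing the symbol]\label{lem:freeze}
Let Assumption~\ref{ass:AB} hold, and put $\gamma_0=\gamma+(1+R^{-1})2^{-k_0}$. For all $(t,\omega)$ and $u\in X_1$,
\begin{align*}
&\|\cR_ju\|_{L^q(\ell^2)}+\|\lambda_j^{1/2}\cS_ju\|_{L^q(\ell^2)}\\
&\qquad\le C_0\varepsilon\|\lambda_jP_ju\|_{L^q(\ell^2)}+C_\varepsilon\big(\gamma_0\|u\|_{X_1}+\|u\|_{H^{2m-1,q}}\big).
\end{align*}
Here $C_0$ is structural, and $C_\varepsilon$ depends only on $\varepsilon$ and the structural parameters.
\end{lemma}

\begin{proof}
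With $\sigma_\beta=(\sigma_{\beta n})_n$ we have
\begin{align*}
\cR_ju&=\sum_{|\beta|=2m}\Big(a_\beta(\xi_j^\beta-D^\beta)P_ju+[a_\beta,P_j]D^\beta u\Big),\\
\cS_ju&=-i\sum_{|\beta|=m}\Big(\sigma_\beta(\xi_j^\beta-D^\beta)P_ju+[\sigma_\beta,P_j]D^\beta u\Big).
\end{align*}

\emph{Step 1: Replacing $D$ by $\xi_j$.}
Fix $\varphi\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball, and let
\[
\pi(\zeta)=\varepsilon^{-1}\big(\eta_l^\beta-(\eta_l+\varepsilon\zeta)^\beta\big)\varphi(\zeta).
\]
This is $\varphi$ times a polynomial of degree at most $2m$ whose coefficients are bounded independently of $\varepsilon$ and $l$. So $|\check\pi(x)|\lesssim_{d,m}(1+|x|)^{-d-1}$. By the support property of $\psi_l$,
\[
(\xi_j^\beta-D^\beta)P_ju=\varepsilon2^{k|\beta|}\,\pi\Big(\frac{D-\xi_j}{\varepsilon2^k}\Big)P_ju.
\]
The kernel of the last multiplier has modulus $(\varepsilon2^k)^d|\check\pi(\varepsilon2^kx)|$. Therefore
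\[
|(\xi_j^\beta-D^\beta)P_ju|\lesssim_{d,m}\varepsilon2^{k|\beta|}M(P_ju).
\]
By (H1), the first terms in $\cR_ju$ and $\lambda_j^{1/2}\cS_ju$ contribute at most $C_0\varepsilon\|\lambda_jP_ju\|_{L^q(\ell^2)}$.

\emph{Step 2: The commutators with $a_\beta$.}
Apply Lemma~\ref{lem:comm} to the entries of $a_\beta$, with $\chi=\psi_l$, and sum over the finitely many $l$. This gives $\|[a_\beta,P_j]D^\beta u\|_{L^q(\ell^2)}\lesssim_\varepsilon\gamma_0\|u\|_{X_1}$.

\emph{Step 3: The commutators with $\sigma_\beta$.}
On the support of $\psi_l$ we have $\eta_l\cdot\xi\ge\frac18$. Hence $\chi(\xi)=\psi_l(\xi)(\eta_l\cdot\xi)^{-m}$ belongs to $C_c^\infty(\R^d\setminus\{0\})$. With $E=(\eta_l\cdot D)^m$ we have $\lambda_j^{1/2}P_j=\chi_kE$, and so
\[
\lambda_j^{1/2}[\sigma_\beta,P_j]D^\beta u=[\sigma_\beta,\chi_k]ED^\beta u+\chi_k[\sigma_\beta,E]D^\beta u.
\]
By \eqref{eq:lip}, the first term contributes $\lesssim_\varepsilon2^{-k_0}\|u\|_{X_1}$. By Leibniz's rule, $[\sigma_\beta,E]D^\beta$ has order at most $2m-1$ and bounded coefficients. So by \eqref{eq:square} the second term contributes $\lesssim_\varepsilon\|u\|_{H^{2m-1,q}}$.
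\end{proof}

\begin{proposition}[A priori estimate]\label{prop:apriori}
There is a structural constant $C_*$ with the following property. If Assumption~\ref{ass:AB} holds with $\gamma\le1/C_*$, then every solution of
\[
dU+AU\,dt=f\,dt+(BU+g)\,dW,\qquad U(0)=u_0,
\]
satisfies, for all $t\in(0,T]$,
\[
\|U\|_{Z_t(X_1)}\le C_*\big(\|f\|_{Z_t(X_0)}+\|g\|_{Z_t(Y)}\big)+C\big(\|u_0\|_{L^p(\Omega;\Xtr)}+\|U\|_{Z_t(X_0)}\big).
\]
The constant $C$ depends only on $R$ and the structural parameters.
\end{proposition}

\begin{proof}
The operators $A:X_1\to X_0$ and $B:X_1\to Y$ are uniformly bounded. By \eqref{eq:ext}, we may subtract $\Phi$ and assume that $u_0=0$.

The processes $y_j=P_jU$, $j\in J$, satisfy \eqref{eq:diag} on $(0,t)$ with
\[
a_j=a(\xi_j),\quad\sigma_{jn}=\sigma_n(\xi_j),\quad f_j=P_jf+\cR_jU,\quad g_j=P_jg+\cS_jU.
\]
Since $4^{-m}\lambda_j\le|\xi_j|^{2m}\le4^m\lambda_j$, Assumption~\ref{ass:diag} holds with structural $K_0$ and $\mu_0$. In particular, $C_1$ does not depend on $\varepsilon$, $k_0$ or $t$. Put
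\[
H=\|f\|_{Z_t(X_0)}+\|g\|_{Z_t(Y)}+\gamma_0\|U\|_{Z_t(X_1)}+\|U\|_{Z_t(H^{2m-1,q})}.
\]
Proposition~\ref{prop:diag}, Lemma~\ref{lem:freeze} and \eqref{eq:LP} give
\[
\nnn\lambda_jy_j\nnn\le2C_0C_1\varepsilon\nnn\lambda_jy_j\nnn+C_\varepsilon'H,
\]
and the left side is finite by \eqref{eq:LP}. Fix a structural $\varepsilon\le\frac14$ with $2C_0C_1\varepsilon\le\frac12$. Then $\nnn\lambda_jy_j\nnn\le2C_\varepsilon'H$.

Only finitely many indices lie outside $J$, and for these $\|\lambda_jP_ju\|_q\lesssim_{k_0}\|u\|_{X_0}$. The second estimate in \eqref{eq:LP} therefore yields
\[
\|U\|_{Z_t(X_1)}\le C_2H+C_{k_0}\|U\|_{Z_t(X_0)},
\]
where $C_2$ is structural. Set $C_*=6C_2$, and choose $k_0$ so that $(1+R^{-1})2^{-k_0}\le1/C_*$. Then $C_2\gamma_0\le\frac13$. Finally apply \eqref{eq:interp} with $\kappa=1/C_*$. The total coefficient of $\|U\|_{Z_t(X_1)}$ on the right is now at most $\frac12$, so this term can be absorbed.
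\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_\tau=(1-\tau)(-\Delta)^m+\tau A$. Since $\tau^2\le\tau$ and $\mu<1$, the pairs $(A_\tau,\tau B)$ satisfy Assumption~\ref{ass:AB} with the same $\mu,\gamma,R$ and a structural enlargement of $K$. Let $C_*$ be the corresponding constant in Proposition~\ref{prop:apriori}, and put $\varrho=1/(4C_*)$.

\emph{Step 1: Well-posedness.}
We apply Proposition~\ref{prop:cont} to
\[
F_\tau(u)=-A_\tau u+\tau(F(u)-F(0)),\qquad G_\tau(u)=\tau\big(Bu+G(u)-G(0)\big).
\]
Data whose spatial Fourier transforms are supported in a ball independent of $(t,\omega)$ are dense. On functions with Fourier support in a given ball, $(-\Delta)^m$ is bounded and the norms of $X_0$ and $X_1$ are equivalent. Variation of constants thus gives (i).

For (ii), the difference $V=U-\widetilde U$ solves the linear problem for $(A_\tau,\tau B)$ with data $\dat-\widetilde\dat+\tau\big(0,F(U)-F(\widetilde U),G(U)-G(\widetilde U)\big)$. Proposition~\ref{prop:apriori} gives
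\[
\|V\|_{Z_t(X_1)}\le2C_*L\|V\|_{Z_t(X_1)}+2C_*\widetilde L\|V\|_{Z_t(H^{2m-1,q})}+C\big(\|\dat-\widetilde\dat\|+\|V\|_{Z_t(X_0)}\big).
\]
As $2C_*L\le\frac12$, condition (ii) follows from \eqref{eq:interp}.

For $\tau=1$ and $\dat=(u_0,F(0),G(0))$, equation \eqref{eq:tau} is \eqref{eq:main}. So \eqref{eq:main} has a unique solution $U$. Zero data give the zero solution, and hence \eqref{eq:stab} shows that $\|U\|_{Z_T(X_1)}\lesssim\mathcal K$.

\emph{Step 2: Regularity and continuous dependence.}
Apply Proposition~\ref{prop:reg} with $f=-AU+F(U)$ and $g=BU+G(U)$. By Step 1, $S\lesssim\mathcal K$, which proves the first and third estimates. The other three follow from \eqref{eq:emb} and \eqref{eq:emb2}. For $p=2$, the second estimate is contained in the first and the last two are vacuous.

For two initial values, \eqref{eq:stab} gives $\|U-\widetilde U\|_{Z_T(X_1)}\lesssim\|u_0-\widetilde u_0\|_{L^p(\Omega;\Xtr)}$. The same argument then applies to $U-\widetilde U$.
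\end{proof}

\begin{remark}
For \cite[Theorem 4.5]{PV} alone, where $B=0$, the proof is shorter still. The terms $\cS_j$ and Step 3 of Lemma~\ref{lem:freeze} disappear. In Proposition~\ref{prop:diag} no fixed point is needed, and $z_j$ solves an ordinary differential equation pathwise.
\end{remark}

\end{document}
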